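# Perelman's entropy from Colding's monotonic volume on exactly Ricci-flat manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bustamante and Reiris obtained Perelman's entropy as a limit of Colding's monotonic volume, using an almost harmonic function on an almost Ricci-flat space. We remove both approximations. For every Ricci flow on a closed manifold and every large $N$, we deform Perelman's $N$-space into an exactly Ricci-flat manifold. The monotonic volume of a Green potential on this manifold obeys Colding's formula with no error term, and it converges smoothly to the entropy at the optimal rate $1/N$. This holds for every positive solution of the conjugate heat equation, including the heat kernel. For the heat kernel, Colding's sharp gradient estimate converges to Perelman's Harnack inequality.

## 1. Introduction

A parabolic equation can often be recovered from elliptic ones by adding variables. Ilmanen's elliptic regularization [I] constructs mean curvature flows in this way, and Davey [D] obtained several parabolic monotonicity formulas from elliptic ones by letting the dimension tend to infinity.

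For the Ricci flow, the corresponding device is Perelman's $N$-space [P, §6], whose Ricci curvature is of order $1/N$. Perelman used it to pass, heuristically, from the Bishop–Gromov inequality to the reduced volume. Cabezas-Rivas and Haslhofer [CH] proved that its Brownian motion converges to that of the flow. In the opposite direction, Emparan and Suzuki [ES] found the Ricci flow as the leading order of a formal large-dimension expansion of the vacuum Einstein equations.

The work closest to ours is that of Bustamante and Reiris [BR]. They evaluated Colding's monotonic volume [C] on the $N$-space and proved that it converges to Perelman's entropy, together with its first derivative. However, their metric is not Ricci-flat and their function is not harmonic, so Colding's formula holds there only up to error terms. They also require the solution of the conjugate heat equation to be smooth and positive at the initial time. This excludes the heat kernel, which is the natural counterpart of a Green function.

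In this article we show that the correspondence can be made exact. The main step is an elliptic regularization of the Ricci flow: every flow on a closed manifold is a limit of Ricci-flat manifolds of growing dimension.

### 1.1 Overview

We first fix the parabolic objects. Let $M^n$ be closed and connected, and let $g(\tau)$, $\tau\in[0,T]$, be a smooth solution of $\partial_\tau g=2\operatorname{Ric}$, with scalar curvature $R$ and volume element $d\nu$. Let $u=(4\pi\tau)^{-n/2}e^{-f}$ be any positive solution of
$$\partial_\tau u=\Delta u-Ru\quad\text{on }(0,T]\times M,\qquad \int_M u\,d\nu=1 .$$
Nothing is assumed at $\tau=0$. Perelman's Harnack quantity and entropy are
$$P=\tau(2\Delta f-|\nabla f|^2+R)+f-n,\qquad \mathcal W(\tau)=\int_M Pu\,d\nu=\int_M\big(\tau(|\nabla f|^2+R)+f-n\big)u\,d\nu .$$

Next comes the $N$-space. For $y\in\mathbb R^{N+1}$ put $r=|y|$ and $\tau=r^2/2N$, and set
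$$\hat M=\{r\le\sqrt{2NT}\}\times M,\qquad m=\dim\hat M=N+n+1,\qquad g_P=|dy|^2+R\,d\tau^2+g(\tau).$$
This is Perelman's metric, written so that it is visibly smooth across the *axis* $Z=\{0\}\times M$.

Finally, let $G$ be a positive harmonic function on a Ricci-flat $m$-manifold, and put
$$b=G^{1/(2-m)},\qquad \psi=|\nabla b|^2,\qquad \mathcal H=\nabla\nabla b^2-\frac{\Delta b^2}{m}\,g .$$
Colding's area, volume and monotonic volume are
$$A(s)=s^{1-m}\int_{b=s}(\psi-1)|\nabla b|,\qquad V(s)=s^{-m}\int_{b\le s}(\psi-1)\psi,\qquad W=2(m-1)V-A .$$
With $\sigma=|\mathbb S^{m-1}|$ and $s=\sqrt{2N\lambda}$, we normalize them as
$$(\mathcal A_N,\mathcal V_N,\mathcal W_N)(\lambda)=\frac N{2\sigma}\,(A,V,W)(s).$$
This agrees with the normalization of [BR] up to a factor $1+O(1/N)$.

Our results are as follows.

1. For all large $N$, $\hat M$ carries a smooth $O(N+1)$-invariant metric $\hat g$ with $\operatorname{Ric}_{\hat g}=0$ and $\hat g=g_P+O(1/N)$ (Theorem 3.3).
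2. Let $G$ be the Green potential, for $\hat g$, of the initial measure of $u$ placed on the axis. Then $\mathcal A_N$ and $\mathcal W_N$ equal $\mathcal W+O(1/N)$, with all derivatives, on compact subsets of $(0,T)$ (Theorem 4.6).
3. On such subsets $\mathcal W_N$ is monotonic and satisfies Colding's formula exactly. The limit of that formula is Perelman's formula for $d\mathcal W/d\tau$ (Theorems 5.1 and 5.2).
4. If $u$ is the heat kernel, then $G$ is a Green function and $|\hat\nabla b|\le1$ on $\hat M$. The limit of this inequality is Perelman's inequality $P\le0$ (Theorem 5.3).

The rate $1/N$ cannot be improved, and in general the metrics cannot be chosen complete on $\mathbb R^{N+1}\times M$ (Remark 5.4). As in [BR], we do not treat noncompact $M$.

Section 2 collects notation and tools. Section 3 constructs $\hat g$, and Section 4 proves the convergence to the entropy. Section 5 treats the derivative and the Harnack inequality.

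## 2. Preliminaries

Write $\epsilon=1/N$ and $Q=[0,T]\times M$. On $Q$, a prime denotes $\partial_\tau$. *Invariant* means $O(N+1)$-invariant, and invariant functions on $\hat M$ are viewed as functions on $Q$.

Throughout, $N$ is large. The constants $C$ and $p$ are independent of $N$ and may change from line to line. They may depend on the flow, on $u$, on the number of derivatives and on the compact set considered.

**Definition 2.1.** A family of functions or tensors, defined on a domain in the variables $(\tau,x)$ or $\lambda$, is $O(\epsilon^i)$ if it and each of its derivatives are bounded by $C\epsilon^i$ on compact subsets of that domain. It is $O(\epsilon^\infty)$ if this holds for all $i$.

A fixed finite atlas of $M$, together with $y$, gives an atlas of $\hat M$. For a tensor $\eta$ on $\hat M$, let $\|\eta\|_j$ be the largest supremum norm or $\frac12$-Hölder seminorm of a partial derivative of order at most $j$ of a component of $\eta$. Products, contractions and comparison with Riemannian norms cost at most a factor $N^p$.

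We use metrics of the form
$$\gamma=|dy|^2+S\,d\tau^2+k=\alpha^2dr^2+r^2g_{\mathbb S^N}+k,\qquad \alpha^2=1+2\epsilon\tau S .$$
Here the function $S$ and the metric $k$ on $M$ depend smoothly on $(\epsilon,\tau,x)\in[0,\epsilon_0]\times Q$. Put
$$\kappa=\tfrac12k^{-1}k',\qquad \ell=\epsilon r/\alpha,\qquad D=1+2\tau\partial_\tau .$$
Thus $\ell^2=2\epsilon\tau/\alpha^2$. The level sets of $r$ have unit normal $e_0=\ell\,\partial_\tau$, and $\nabla_{e_0}e_0=-\nabla\log\alpha$. Their shape operator $K$ equals $\ell\kappa$ on $TM$ and $(r\alpha)^{-1}$ on $T\mathbb S^N$. Their mean curvature $H$ therefore satisfies
$$\ell H=\alpha^{-2}(1+2\epsilon\tau\operatorname{tr}\kappa)=1+O(\epsilon).\tag{2.1}$$
On invariant functions,
$$\Delta_\gamma\phi=\ell^2\phi''+B\phi'+\Delta_k\phi+\langle\nabla\log\alpha,\nabla\phi\rangle,\qquad B=\ell H+\tfrac12(\ell^2)'=1+O(\epsilon).\tag{2.2}$$

**Lemma 2.2.** *The Ricci tensor of $\gamma$ has eigenvalue $E_{\mathbb S}$ on $T\mathbb S^N$, block $E_M$ on $TM$, normal component $E_0$, and mixed component $\operatorname{Ric}(e_0,\cdot)|_{TM}=\epsilon r\,q$, where*
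$$\begin{aligned}
E_{\mathbb S}&=\epsilon\alpha^{-2}\big[(1-\epsilon)S+\epsilon\alpha^{-2}(\tau S)'-\operatorname{tr}\kappa\big],\\
E_M&=\operatorname{Ric}_k-\ell H\kappa-\epsilon\alpha^{-1}D(\kappa/\alpha)-\alpha^{-1}\nabla\nabla\alpha,\\
E_0&=\alpha^{-3}\alpha'-\epsilon\alpha^{-1}D(\operatorname{tr}\kappa/\alpha)-\ell^2|\kappa|^2-\alpha^{-1}\Delta_k\alpha,\\
q&=\operatorname{div}_k(\kappa/\alpha)-d(\operatorname{tr}\kappa/\alpha)+\tfrac12\alpha^{-3}dS .
\end{aligned}$$
*These are smooth on $[0,\epsilon_0]\times Q$. Moreover, $|\operatorname{Rm}_\gamma|\le C$.*

*Proof.* On a level set $\Sigma$ of $r$, the Gauss, Codazzi and Riccati equations give the tangential, normal and mixed parts of the Ricci tensor as
$$\operatorname{Ric}_\Sigma-e_0(K)-HK-\alpha^{-1}\nabla\nabla\alpha,\qquad -e_0(H)-|K|^2-\alpha^{-1}\Delta_\Sigma\alpha,\qquad \operatorname{div}_\Sigma K-dH .$$
Inserting $K$ yields the formulas.

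The same equations give the full curvature in an adapted orthonormal frame. The components with no sphere index are bounded, and their number is independent of $N$. Those with two sphere indices $a,c$ are, up to sign, $\delta_{ac}$ times one of
$$\epsilon\alpha^{-2}\kappa_{ij},\qquad \epsilon\alpha^{-3}\alpha',\qquad \partial_i(r\alpha)^{-1},$$
each of which is at most $C\epsilon$. The remaining nonzero components come from the constant sectional curvature $\epsilon^2S/\alpha^2$ along $T\mathbb S^N$. Hence $|\operatorname{Rm}|^2\le C(1+N\epsilon^2+N^2\epsilon^4)$. ∎

**Lemma 2.3.** *Fix $C_0\ge 0$. If $\phi\ge0$ is $C^2$ on $\hat M$ and $\Delta_\gamma\phi\ge-C_0\phi-\Lambda$ for a constant $\Lambda\ge0$, then*
$$\sup\phi\le C\big(\sup_{\partial\hat M}\phi+\Lambda\big).$$
*The same holds for a metric $\gamma+h$ with $\|h\|_1=O(\epsilon^\infty)$.*

*Proof.* By (2.2), the function $\zeta=e^{-(2C_0+2)\tau}$ satisfies $(\Delta+C_0)\zeta\le-\zeta$ for large $N$. Apply the maximum principle to $\phi/\zeta$. ∎

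We need the Schauder constant to grow at most polynomially with the dimension. The usual heat-kernel proof gives this.

**Lemma 2.4.** *For $\phi\in C_c^{2,1/2}(\mathbb R^m)$ we have $[\partial_a\partial_c\phi]_{1/2}\le Cm\,[\Delta\phi]_{1/2}$, with $C$ absolute.*

*Proof.* Let $F=\Delta\phi$, so that $\partial_a\partial_c\phi=-\int_0^\infty\partial_a\partial_ce^{t\Delta}F\,dt$. Derivatives of the Gaussian have mean zero, so
$$|\partial^\beta e^{t\Delta}F|\le Cm^{1/4}t^{1/4-|\beta|/2}[F]_{1/2},\qquad|\beta|=2,3 .$$
To compare two points at distance $d$, use $|\beta|=2$ for $t\le d^2$. For $t\ge d^2$, use $|\beta|=3$ and the mean value theorem. ∎

Lastly, we recall Colding's identities [C, §2] for a positive harmonic function on a Ricci-flat $m$-manifold:
$$\Delta b^2=2m\psi,\qquad 2b^2\Delta\psi-2(m-2)\langle\nabla b^2,\nabla\psi\rangle=|\mathcal H|^2 .$$
By the Leibniz rule they give
$$\Delta\big((\psi-1)G\big)=\tfrac12b^{-m}|\mathcal H|^2,\tag{2.3}$$
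$$\operatorname{div}\big(2b^2\nabla\psi-2(m-1)(\psi-1)\nabla b^2\big)=|\mathcal H|^2-4m(m-1)(\psi-1)\psi .\tag{2.4}$$

## 3. Construction of the Ricci-flat $N$-space

We first make the Ricci curvature smaller than every power of $1/N$. We then remove it by inverting a linear operator whose inverse grows only polynomially in $N$. Below, $\Delta_L$ is the Lichnerowicz Laplacian.

**Proposition 3.1.** *One can choose $S$ and $k$, equal to $R$ and $g$ at $\epsilon=0$, so that $\|\operatorname{Ric}_\gamma\|_j=O(\epsilon^\infty)$ for every $j$.*

*Proof.* By Lemma 2.2, the equations $E_M=0$ and $E_{\mathbb S}=0$ have the form
$$k'=2\operatorname{Ric}_k+\epsilon\mathcal F_1,\qquad S=\tfrac12\operatorname{tr}_kk'+\epsilon\mathcal F_2,$$
where $\mathcal F_1,\mathcal F_2$ are smooth in $\epsilon$, $\tau$ and the jets of $k$ and $S$. Substitute the formal series $k=g+\sum_{i\ge1}\epsilon^ik_i$ and $S=R+\sum_{i\ge1}\epsilon^iS_i$. Both equations hold at order zero.

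At order $i$, the first equation reads
$$k_i'=-\Delta_Lk_i+\mathcal L_{\beta(k_i)}g+F_i,\qquad \beta=(\operatorname{div}-\tfrac12d\operatorname{tr})^\sharp,$$
where $F_i$ is smooth on $Q$ and determined by the earlier terms. We solve it by DeTurck's method [DT]. First solve the parabolic system $\tilde k'=-\Delta_L\tilde k+F_i$ with $\tilde k(T)=0$. Then choose a vector field $Y$ with $Y'=\beta(\tilde k)$. Since the linearization of $\operatorname{Ric}$ sends $\mathcal L_Yg$ to $\mathcal L_Y\operatorname{Ric}$, the tensor $k_i=\tilde k+\mathcal L_Yg$ is a solution. The second equation then determines $S_i$.

By Borel's lemma these series are the Taylor series at $\epsilon=0$ of smooth $k$ and $S$. Thus $E_M$ and $E_{\mathbb S}$ are $O(\epsilon^\infty)$ on $Q$.

We control $E_0$ and $q$ by the contracted Bianchi identity. Modulo $O(\epsilon^\infty)$, its normal and $TM$ components are
$$\ell H\,E_0+\ell^2\Big(\tfrac12E_0'+\alpha\operatorname{div}_kq+2q(\nabla\alpha)\Big)\equiv0,$$
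$$\alpha\,\ell H\,q+\epsilon\alpha^{-1}Dq-\tfrac12dE_0-E_0\,d\log\alpha\equiv0 .$$
These relations are obtained for $\epsilon=1/N$ and $\tau>0$. Their left sides are smooth on $[0,\epsilon_0]\times Q$, so their Taylor series in $\epsilon$ vanish on all of $Q$.

Suppose that $E_0$ and $q$ are $O(\epsilon^i)$. By (2.1), the first relation gives $E_0=O(\epsilon^{i+1})$, and then the second gives $q=O(\epsilon^{i+1})$. So both are $O(\epsilon^\infty)$.

Finally,
$$\operatorname{Ric}_\gamma=E_{\mathbb S}|dy|^2+\frac{\alpha^2E_0-E_{\mathbb S}}{2\epsilon\tau}\,d\tau^2+\alpha(d\tau\otimes q+q\otimes d\tau)+kE_M .$$
At $\tau=0$, both $\alpha^2E_0$ and $E_{\mathbb S}$ equal $\epsilon(S-\operatorname{tr}\kappa)$. Hence every coefficient above is smooth and $O(\epsilon^\infty)$ on $Q$. ∎

Fix this $\gamma$. For a symmetric 2-tensor $\eta$, let $\eta^\top$ be its restriction to the level sets of $r$.

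**Proposition 3.2.** *Let $j\ge0$ and let $N$ be large. Given an invariant symmetric 2-tensor $F$ on $\hat M$ and an invariant section $\xi$ of $T^*\hat M|_{\partial\hat M}$, the problem*
$$\Delta_L\eta=F\ \text{ in }\hat M,\qquad \eta^\top=0,\quad\operatorname{div}\eta=\xi\ \text{ on }\partial\hat M$$
*has a unique invariant solution, and*
$$\|\eta\|_{j+2}\le N^p(\|F\|_j+\|\xi\|_{j+1}).$$

*Proof.* **Step 1: a family of problems.** Let $e^0=\alpha\,dr$. Away from the axis, an invariant tensor has the form
$$\eta=a\,e^0\otimes e^0+e^0\otimes\omega+\omega\otimes e^0+\eta^\top,\qquad \eta^\top=\eta_M+\eta_{\mathbb S}\,r^2g_{\mathbb S^N},$$
where $\omega$ and $\eta_M$ are tensors on $M$ depending on $r$. If $\eta^\top=0$ on $\partial\hat M$, then $\operatorname{div}\eta=\mathcal B_1\eta$ there, where
$$\mathcal B_t\eta=(\nabla_{e_0}\eta+H\eta)(e_0,\cdot)+t\big((\operatorname{div}_k\omega)\,e^0+\omega\circ K\big).$$
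We prove the estimate, uniformly in $t\in[0,1]$, for solutions of
$$\Delta\eta+t(\Delta_L-\Delta)\eta=F,\qquad \eta^\top=0,\quad\mathcal B_t\eta=\xi\ \text{ on }\partial\hat M.\tag{3.1}$$
Put $\phi=\frac12|\eta|^2$ and $\Lambda=\sup|F|+\sup|\xi|$. By Lemma 2.2,
$$\Delta\phi\ge|\nabla\eta|^2-C|\eta|^2-\Lambda^2 .\tag{3.2}$$

**Step 2: an $L^2$ estimate on $Q$.** We integrate (3.2) against $d\varrho=e^{L\tau}d\tau\,d\nu_k$. In this step $C$ is independent of the constant $L$, and $N$ is large depending on $L$.

Integrate by parts using (2.2). The boundary term at $\tau=0$ is $-\int_M(1-\epsilon)\phi\,d\nu_k\le0$. Therefore
$$\int_Q\Delta\phi\,d\varrho\le(C-L)\int_Q\phi\,d\varrho+e^{LT}\int_{\tau=T}\big(\ell\,e_0(\phi)+\tfrac54\phi\big)d\nu_k .$$
At $\tau=T$, the boundary conditions give
$$\ell\,e_0(\phi)=-\ell H|\eta|^2-2t\ell^2\kappa(\omega,\omega)-t\ell a\operatorname{div}_k\omega+\ell\big(a\,\xi(e_0)+2\langle\omega,\xi\rangle\big).$$
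By (2.1), the first term absorbs $\frac54\phi$ and the second term. It also absorbs the last term, up to $C\Lambda^2$. Setting $J(\tau)=\int_M\ell a\operatorname{div}_k\omega\,d\nu_k$, we obtain
$$\int_Q\Big(|\nabla\eta|^2+\big(\tfrac L2-C\big)|\eta|^2\Big)d\varrho\le Ce^{LT}\Lambda^2+e^{LT}|J(T)| .\tag{3.3}$$

To estimate $J(T)$, work on $[T/2,T]\times M$. There $\ell=\sqrt\epsilon\,O(1)$ and $\nabla\log\alpha=O(\epsilon)$. Let $X=\omega^\sharp$ and
$$\Gamma^2=|\ell a'|^2+|da|^2+|\ell X'|^2+|\nabla^kX|^2 .$$
Up to errors bounded by $C|\eta|$, the four terms are distinct components of $\nabla\eta$. Hence $\Gamma\le|\nabla\eta|+C|\eta|$.

Differentiating $J=-\int_MX(\ell a)\,d\nu_k$ gives
$$J'=\int_M\big((\ell a)'\operatorname{div}_kX-X'(\ell a)-X(\ell a)\operatorname{tr}\kappa\big)d\nu_k .$$
On the closed manifold $M$, commuting derivatives gives $\int(\operatorname{div}_kX)^2\le\int(|\nabla^kX|^2+C|X|^2)$. It follows that
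$$|J'|\le\int_M\big(\tfrac12\Gamma^2+C|\eta|^2+C\sqrt\epsilon\,|\eta|\Gamma\big)d\nu_k,\qquad |J|\le C\sqrt\epsilon\int_M|\eta|\Gamma\,d\nu_k .$$
Now integrate $(\chi e^{L\tau}J)'$, where $0\le\chi(\tau)\le1$ vanishes for $\tau\le T/2$ and $\chi(T)=1$. This gives
$$e^{LT}|J(T)|\le\int_Q\big(\tfrac34|\nabla\eta|^2+C|\eta|^2\big)d\varrho .$$
Insert this in (3.3) and fix $L$ large. We conclude that $\|\eta\|_{L^2(Q)}\le C\Lambda$, with a new constant $C$.

**Step 3: the collar.** On $[\sqrt{2NT}-2,\sqrt{2NT}]\times M$, the coefficients $(\eta_M,\eta_{\mathbb S},\omega,a)$ solve a system in the fixed dimension $n+1$. Its principal part is the scalar Laplacian of $\alpha^2dr^2+k$, and its lower-order coefficients have norms at most $N^p$.

To leading order, the boundary conditions are triangular:

- $\eta_M$ and $\eta_{\mathbb S}$ satisfy Dirichlet conditions;
- $\omega$ satisfies a Neumann condition;
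- $a$ satisfies a Neumann condition whose datum contains $t\operatorname{div}_k\omega$.

Apply the scalar Schauder estimates [GT, Ch. 6] in this order, on balls and half-balls of radius $N^{-p}$. On these the lower-order terms can be absorbed. Together with Step 2, this gives
$$\|\eta\|_{j+2}\le N^p(\|F\|_j+\|\xi\|_{j+1})\quad\text{on }\{r\ge\sqrt{2NT}-1\}.\tag{3.4}$$

**Step 4: the interior.** By (3.2), (3.4) and Lemma 2.3, $\sup_{\hat M}|\eta|$ is bounded by the right side of (3.4).

In the Cartesian charts, which include the axis, the matrix $\gamma^{ac}$ has eigenvalues in $[C^{-1},C]$. All coefficients of (3.1) have norms at most $N^p$. Freeze $\gamma^{ac}$ on balls of radius $\delta$, and apply Lemma 2.4 to cutoffs of the derivatives of $\eta$ of order at most $j$. Using (3.4) in the collar, we get
$$\|\eta\|_{j+2}\le N^p\big(\delta\|\eta\|_{j+2}+\delta^{-3}\|\eta\|_{C^{j+2}}+\|F\|_j+\|\xi\|_{j+1}\big).$$
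Away from the boundary we have the interpolation inequality
$$\|\eta\|_{C^{j+2}}\le\theta\|\eta\|_{j+2}+C\theta^{-p}\sup|\eta| .$$
Its constant is independent of the dimension, since each partial derivative involves at most $j+2$ variables. Choosing first $\delta$ and then $\theta$ to be suitable negative powers of $N$ proves the estimate.

**Step 5: existence.** For $t=0$, problem (3.1) is variational. Its quadratic form is $\int_{\hat M}|\nabla\eta|^2+\int_{\partial\hat M}H|\eta|^2$, on tensors with $\eta^\top=0$ on the boundary. This form is coercive because $H>0$. The weak solution is unique, hence invariant, and it is regular by the Dirichlet and Neumann theory. The method of continuity then gives a solution for $t=1$. ∎

**Theorem 3.3.** *For all large $N$ there is a smooth invariant metric $\hat g=\gamma+h$ on $\hat M$ with*
$$\operatorname{Ric}_{\hat g}=0,\qquad \|h\|_j=O(\epsilon^\infty)\ \text{ for every }j .$$
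*In particular, $\|\hat g-g_P\|_j\le C/N$ for every $j$.*

*Proof.* Let $U^c=\hat g^{ab}\big(\Gamma(\hat g)_{ab}^c-\Gamma(\gamma)_{ab}^c\big)$ be the DeTurck vector field, and let $\bar h=h-\frac12(\operatorname{tr}_\gamma h)\gamma$. We solve
$$-2\operatorname{Ric}_{\hat g}+\mathcal L_U\hat g=0\ \text{ in }\hat M,\qquad \bar h^\top=0,\quad U=0\ \text{ on }\partial\hat M.\tag{3.5}$$
Requiring the gauge field to vanish on the boundary is standard; see Anderson [A]. The condition on $\bar h^\top$ is chosen to make Step 2 above work.

At $h=0$, the linearizations of $-2\operatorname{Ric}_{\hat g}+\mathcal L_U\hat g$ and of $U$ are $\Delta_Lh$ and $\operatorname{div}\bar h$. The map $h\mapsto\bar h$ is invertible and commutes with $\Delta_L$. So (3.5) is the problem of Proposition 3.2 for $\eta=\bar h$, with
$$F=2\,\overline{\operatorname{Ric}_\gamma}+\mathcal Q_1(\eta),\qquad \xi=\mathcal Q_2(\eta).$$
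The remainders $\mathcal Q_1,\mathcal Q_2$ are quadratic. On the ball $\|\eta\|_{j+2}\le\delta$, with $\delta\le N^{-p}$, they have Lipschitz constants at most $N^p\delta$ into the norms $\|\cdot\|_j$ and $\|\cdot\|_{j+1}$ respectively.

Take $j\ge1$, and let $\delta$ be a sufficiently negative power of $N$. By Propositions 3.1 and 3.2, the contraction principle gives a unique invariant solution in this ball, and
$$\|h\|_{j+2}\le N^p\|\operatorname{Ric}_\gamma\|_j=O(\epsilon^\infty).$$
By uniqueness, the solution for a given $j$ coincides with the one for $j=1$ once $N$ is large. The latter is smooth by elliptic regularity.

The Bianchi identity applied to (3.5) gives $\hat\Delta U+\operatorname{Ric}_{\hat g}(U)=0$. Hence $\hat\Delta|U|^2\ge-C|U|^2$. Since $U=0$ on the boundary, Lemma 2.3 gives $U\equiv0$. Therefore $\operatorname{Ric}_{\hat g}=0$. ∎

## 4. Derivation of the entropy from the Green potential

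From now on, $\hat M$ carries the metric $\hat g$.

For smooth $\phi$ on $Q$ we have $\frac d{d\tau}\int\phi u\,d\nu=\int(\phi'+\Delta\phi)u\,d\nu$, and the right side is bounded. So $u\,d\nu$ converges weakly to a probability measure $\mu$ on $M$ as $\tau\to0$. If $\phi(T,\cdot)=0$, then
$$\int_M\phi(0,\cdot)\,d\mu=-\int_Q(\phi'+\Delta\phi)\,u\,d\tau\,d\nu .\tag{4.1}$$

**Definition 4.1.** Regard $\mu$ as a measure on the axis $Z$, and let $G_0$ solve
$$-\hat\Delta G_0=(m-2)\sigma\mu,\qquad G_0|_{\partial\hat M}=0 .$$
The *Green potential* of $u$ is
$$G=G_0+c,\qquad c=\Big(\frac1{m-2}\max_{\partial\hat M}|\hat\nabla G_0|\Big)^{\frac{m-2}{m-1}} .$$

The function $G$ is positive, invariant, and harmonic off $Z$. The constant $c$ is chosen so that $\psi\le1$ on $\partial\hat M$. All the quantities of §1.1 now refer to this $G$.

Let $u_N\,d\tau\,d\nu$ be the projection to $Q$ of the measure $G_0\,d\hat V/((m-2)\sigma)$. We have
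$$d\hat V=(1+O(\epsilon))\,r^N dr\,d\nu_{\mathbb S^N}\,d\nu,\qquad |\mathbb S^N|/\sigma=(N/2\pi)^{n/2}(1+O(\epsilon)).$$
Since $dr=N\,d\tau/r$, it follows that
$$u_N=(1+O(\epsilon))\,(4\pi\tau)^{-n/2}\,r^{m-2}G_0\quad\text{on }(0,T]\times M.\tag{4.2}$$

For smooth $\phi$ on $Q$ with $\phi(T,\cdot)=0$, Green's identity gives
$$\int_M\phi(0,\cdot)\,d\mu=-\int_Q(\hat\Delta\phi)\,u_N\,d\tau\,d\nu .\tag{4.3}$$
By (2.2) and Theorem 3.3, on all of $\hat M$,
$$|\hat\Delta\phi-\phi'-\Delta\phi|\le C\epsilon\|\phi\|_{C^2(Q)} .\tag{4.4}$$
Taking $\phi=T-\tau$ yields $\|u_N\|_{L^1(Q)}\le2T$. Taking $\phi$ with compact support shows that $u_N$ solves the adjoint equation
$$\mathcal Tu_N:=(-\partial_\tau+\Delta-R+\epsilon\mathcal D)u_N=0 .\tag{4.5}$$
Here $\mathcal D$ is a second-order operator whose coefficients are $O(1)$ on $(0,T]\times M$, and its coefficient of $\partial_\tau^2$ is $2\tau+O(\epsilon)$.

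**Lemma 4.2.** *We have $u_N=O(1)$ on $(0,T)\times M$. At $\tau=T$, the first derivatives of $u_N$ are bounded by $N^p$.*

*Proof.* Fix a compact interval $I_1\subset(0,T)$. Freeze the coefficients of $\partial_\tau$ and of the second-order terms of $-\partial_\tau+\Delta+\epsilon\mathcal D$ at a point of $I_1\times M$, leaving out the first-order terms of $\epsilon\mathcal D$. At frequency $(z_0,z)$, the resulting symbol has imaginary part $-z_0$ and real part at most $-C^{-1}(\epsilon z_0^2+|z|^2)$.

Plancherel's theorem and a partition of unity independent of $N$ give the following estimate for $j=0$ and $w$ supported in $I_1\times M$:
$$\|w'\|_{H^j}+\|\nabla\nabla w\|_{H^j}+\epsilon\|w\|_{H^{j+2}}\le C\big(\|\mathcal Tw\|_{H^j}+\|w\|_{H^j}\big).$$
The general case follows by differentiation and induction on $j$.

For an interval $I$, put
$$\mathcal N(I)=\|u_N\|_{H^{j+1}(I\times M)}+\epsilon\|u_N\|_{H^{j+2}(I\times M)} .$$
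Fix an interval $I_0$ in the interior of $I_1$. Let $I_0\subset I\subset\tilde I\subset I_1$, with the endpoints of $I$ at distance $d$ from those of $\tilde I$. Apply the estimate to $w=\chi(\tau)u_N$, for a cutoff $\chi$ between $I$ and $\tilde I$. Since $[\mathcal T,\chi]=-\chi'+\epsilon[\mathcal D,\chi]$, we get
$$\mathcal N(I)\le Cd^{-p}\big(\|u_N\|_{H^j(\tilde I\times M)}+\epsilon\|u_N\|_{H^{j+1}(\tilde I\times M)}\big).$$
Interpolating against the $L^1$ bound, and increasing $p$, gives $\mathcal N(I)\le\frac12\mathcal N(\tilde I)+Cd^{-p}$. Iterate this with gaps proportional to $\vartheta^i$, where $\frac12<\vartheta^p<1$. The result is $\mathcal N(I_0)\le C$. As $j$ is arbitrary, the first claim follows.

Near $\tau=T$, equation (4.5) is uniformly elliptic in the variables $(\tau/\sqrt\epsilon,x)$, with lower-order coefficients of size at most $C\epsilon^{-1/2}$. Also $u_N=0$ at $\tau=T$. Boundary estimates on half-balls of radius $\sqrt\epsilon$, together with the $L^1$ bound, give the second claim. ∎

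The duality argument in the next proof is an analytic version of the convergence of Brownian motion in [CH].

**Proposition 4.3.** *On $(0,T)\times M$ we have $G=r^{2-m}e^{-f_N}$ with $f_N=f+O(\epsilon)$.*

*Proof.* Given $F\in C_c^\infty((0,T)\times M)$, solve $\phi'+\Delta\phi=F$ with $\phi(T,\cdot)=0$. Comparing (4.1) with (4.3) and using (4.4), we find
$$\Big|\int_QF\,(u_N-u)\,d\tau\,d\nu\Big|\le C\epsilon\|\phi\|_{C^2(Q)}\le C\epsilon\|F\|_{C^4(Q)} .$$
Thus $w=N(u_N-u)$ is bounded as a distribution. By (4.5) and Lemma 4.2,
$$(\partial_\tau-\Delta+R)w=\mathcal Du_N=O(1).$$
Interior regularity for this fixed parabolic operator gives $w=O(1)$. That is, $u_N=u+O(\epsilon)$.

It remains to discard $c$. By (4.2) and Lemma 4.2, $|\hat\nabla G_0|\le N^p(2NT)^{(2-m)/2}$ on $\partial\hat M$. Hence $c\le N^p(2NT)^{(2-m)/2}$, after increasing $p$. So $c\,r^{m-2}$ is at most $N^p(\tau/T)^{(m-2)/2}$, and it is $O(\epsilon^\infty)$ for $\tau<T$. Since $u>0$, the claim follows from (4.2). ∎

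With Proposition 4.3 in hand, the local expansions of [BR, §3] carry over to $G$.

**Lemma 4.4.** *On $(0,T)\times M$,*
$$b^2=r^2+4\tau f+O(\epsilon),\qquad \psi=1+2\epsilon P+O(\epsilon^2).\tag{4.6}$$
*For $\lambda$ in a compact subset of $(0,T)$ and $N$ large, the whole level set $\{b=s\}$ is a graph $\tau=\lambda+O(\epsilon)$. Put $d\mu_\lambda=\sigma^{-1}s^{1-m}|\hat\nabla b|\,d\hat A$ on it. If $\Phi=\Phi_0+O(\epsilon)$ is invariant, with $\Phi_0$ smooth and independent of $N$, then*
$$\int_{b=s}\Phi\,d\mu_\lambda=\int_M(\Phi_0u\,d\nu)\big|_{\tau=\lambda}+O(\epsilon).\tag{4.7}$$

*Proof.* We have $b=re^{f_N/(m-2)}$, which gives the expansion of $b^2$. Also,
$$\psi=e^{\frac{2f_N}{m-2}}\Big[\alpha^{-2}\Big(1+\frac{2\tau f_N'}{m-2}\Big)^2+\frac{2N\tau}{(m-2)^2}|\nabla f_N|_k^2\Big]+O(\epsilon^\infty).$$
Expanding,
$$\psi=1+2\epsilon\big(f-\tau R+2\tau f'+\tau|\nabla f|^2\big)+O(\epsilon^2).$$
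Substituting $f'=\Delta f-|\nabla f|^2+R-n/2\tau$ proves (4.6).

Fix a small $\delta>0$. Since $G$ is superharmonic, its minimum over $\{\tau\le\delta\}$ is attained at $\tau=\delta$. Its maximum over $\{\tau\ge T-\delta\}$ is attained at $\tau=T-\delta$. By (4.6), $b^2/2N\le\delta+C\epsilon$ on the first region and $b^2/2N\ge T-\delta-C\epsilon$ on the second. In between, $b^2/2N=\tau+O(\epsilon)$. This proves the claim about level sets.

By the coarea formula, $G\psi\,d\hat V=N\sigma\,d\lambda\,d\mu_\lambda$. On the other hand, $G\psi\,d\hat V$ projects to $(m-2)\sigma(u+O(\epsilon))\,d\tau\,d\nu$. Changing variables from $\tau$ to $\lambda=\tau+O(\epsilon)$ gives (4.7). ∎

The volume $V$ also involves a neighbourhood of the axis. There we use the Cheng–Yau estimate [CY], keeping track of the dimension.

**Lemma 4.5.** *On $\{0<\tau\le T/4\}$ we have $|\hat\nabla\log G|\le Cm/r$, and so $\psi\le Cb^2/r^2$.*

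*Proof.* Let $w=|\hat\nabla\log G|^2$. Since $\hat\Delta\log G=-w$, Bochner's formula gives
$$\tfrac12\hat\Delta w\ge w^2/m-\langle\hat\nabla w,\hat\nabla\log G\rangle .$$
Given $\tau_0=r_0^2/2N\le T/4$, take a cutoff $\chi(\tau/\tau_0)$ supported in $[\tau_0/2,2\tau_0]$ and equal to $1$ at $\tau_0$. By (2.2) and Theorem 3.3, $|\hat\nabla\chi|\le C/r_0$ and $|\hat\Delta\chi|\le CN/r_0^2$. At a maximum of $\chi^2w$, the Bochner inequality yields
$$\chi^2w\le C\big(m^2|\hat\nabla\chi|^2+m|\hat\Delta\chi|\big)\le Cm^2/r_0^2 .\qquad∎$$

**Theorem 4.6.** *On $(0,T)$,*
$$\mathcal A_N=\mathcal W+O(1/N),\qquad \mathcal W_N=\mathcal W+O(1/N).$$
*That is, all derivatives converge at rate $1/N$, uniformly on compact sets.*

*Proof.* We have $\mathcal A_N=\frac N2\int(\psi-1)\,d\mu_\lambda$, so the first claim follows from (4.6) and (4.7).

Fix $\lambda_0<T/8$ and let $s_0=\sqrt{2N\lambda_0}$. The set $\{b\le s_0\}$ lies in $\{\tau\le\lambda_0+C\epsilon\}$. By Lemma 4.5, $|(\psi-1)\psi|\le C(1+s_0^4r^{-4})$ on it. Integrating against $d\hat V\le Cr^Ndr\,d\nu_{\mathbb S^N}d\nu$ gives $|\mathcal V_N(\lambda_0)|\le N^p$.

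The coarea formula gives $2\lambda\,\partial_\lambda\mathcal V_N=\mathcal A_N-m\mathcal V_N$. Hence $\mathcal E=m\mathcal V_N-\mathcal A_N$ satisfies $2\lambda\,\partial_\lambda\mathcal E+m\mathcal E=-2\lambda\,\partial_\lambda\mathcal A_N$. Differentiating $j$ times,
$$2\lambda\,\partial_\lambda\mathcal E^{(j)}+(m+2j)\,\mathcal E^{(j)}=O(1).$$
These equations also show, inductively, that $|\mathcal E^{(j)}(\lambda_0)|\le N^p$. Integrating with the factor $\lambda^{m/2+j}$, we obtain
$$|\mathcal E^{(j)}(\lambda)|\le N^p(\lambda_0/\lambda)^{m/2}+C/m$$
on compact subsets of $[\lambda_0,T)$. Since $\lambda_0$ is arbitrarily small, $\mathcal E=O(\epsilon)$. Therefore
$$\mathcal W_N=2\big(1-\tfrac1m\big)(\mathcal A_N+\mathcal E)-\mathcal A_N=\mathcal W+O(\epsilon).\qquad∎$$

## 5. The derivative of the entropy and the Harnack inequality

Since $\hat g$ is Ricci-flat and $G$ is harmonic, Colding's formula [C, Theorem 2.4] needs no correction. We only have to check that the axis contributes nothing.

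**Theorem 5.1.** *Let $I\subset(0,T)$ be a compact interval and let $N$ be large. For $\lambda\in I$,*
$$\frac{dW}{ds}=-\frac1{2s^{m+1}}\int_{b\le s}|\mathcal H|^2\,d\hat V .\tag{5.1}$$
*In particular, $\mathcal W_N$ is nonincreasing on $I$.*

*Proof.* Fix $N$ and integrate (2.4) over $\{b\le s\}\cap\{r\ge\delta\}$. By Lemma 4.5 and interior estimates for $G$ on balls of radius comparable to $r$, the vector field in (2.4) is bounded by $C_Nr^{-3}$ near $Z$. Its flux through $\{r=\delta\}$ is therefore at most $C_N\delta^{N-3}$, which tends to zero with $\delta$.

Since $b^{1-m}\hat\nabla b$ is divergence free, $dA/ds=s^{1-m}\int_{b=s}\partial_{\mathrm n}\psi$, where $\mathrm n$ is the outer unit normal. Thus
$$\int_{b\le s}|\mathcal H|^2\,d\hat V=2s^{m+1}\frac{dA}{ds}-4(m-1)s^m(A-mV).$$
Now use $s\,dV/ds=A-mV$. ∎

**Theorem 5.2.** *The limit of (5.1) as $N\to\infty$ is Perelman's formula*
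$$\frac{d\mathcal W}{d\tau}=-2\tau\int_M\Big|\operatorname{Ric}+\nabla\nabla f-\frac g{2\tau}\Big|^2u\,d\nu .$$

*Proof.* We first expand $|\mathcal H|^2$, as in [BR, §4]. Write $b^2=r^2+\varphi$ with $\varphi=4\tau f+O(\epsilon)$, so that $e_0(b^2)=\ell(2N+\varphi')$. We may compute with $\gamma$, because $h$ changes the result by $O(\epsilon^\infty)$.

On $TM$, the Hessian of $b^2$ is
$$\nabla^k\nabla^k\varphi+\ell^2(2N+\varphi')\kappa=4\tau(\nabla\nabla f+\operatorname{Ric})+O(\epsilon).$$
On $T\mathbb S^N$ it is the scalar $\alpha^{-2}(2+\epsilon\varphi')=2+O(\epsilon)$. Its $(e_0,e_0)$ component is $2+O(\epsilon)$, and its mixed components are $\ell\,O(1)$. Also $\hat\Delta b^2/m=2\psi=2+O(\epsilon)$. So the sphere directions contribute $N\,O(\epsilon^2)$ to $|\mathcal H|^2$, and
$$|\mathcal H|^2=16\tau^2\Big|\operatorname{Ric}+\nabla\nabla f-\frac g{2\tau}\Big|^2+O(\epsilon).\tag{5.2}$$

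Set $\mathcal I(\lambda)=N\sigma^{-1}s^{-m}\int_{b\le s}|\mathcal H|^2\,d\hat V$. Formula (5.1) says that $\mathcal I=-8\lambda\,\partial_\lambda\mathcal W_N$, so $\mathcal I=O(1)$ by Theorem 4.6. By the coarea formula,
$$m\,\mathcal I+2\lambda\,\partial_\lambda\mathcal I=N\int_{b=s}\psi^{-1}|\mathcal H|^2\,d\mu_\lambda .$$
Divide by $N$ and apply (4.7) and (5.2). This gives
$$-8\lambda\,\partial_\lambda\mathcal W_N=16\lambda^2\int_M\Big|\operatorname{Ric}+\nabla\nabla f-\frac g{2\lambda}\Big|^2u\,d\nu+O(\epsilon).$$
The conclusion follows from Theorem 4.6. ∎

The next result identifies Colding's sharp gradient estimate [C] with Perelman's Harnack inequality [P, §9]. Its proof does not use the latter.

**Theorem 5.3.** *Let $u$ be the conjugate heat kernel based at $x_0\in M$ at $\tau=0$. Then $G$ is a Green function with pole $(0,x_0)$, and*
$$|\hat\nabla b|\le1\quad\text{on }\hat M\setminus\{(0,x_0)\}.$$
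*Moreover, $\frac N2(|\hat\nabla b|^2-1)=P+O(1/N)$ on $(0,T)\times M$. Consequently $P\le0$.*

*Proof.* Here $\mu=\delta_{x_0}$. At the pole of a Green function normalized as ours is, $G\to\infty$ and $\psi\to1$ [C, §2.1].

For $\theta>0$, the function $(\psi-1-\theta)G$ is subharmonic away from the pole, by (2.3). It is negative near the pole, and it is negative on $\partial\hat M$ by the choice of $c$. So it is negative everywhere. Letting $\theta\to0$ gives $\psi\le1$. The rest follows from (4.6). ∎

**Remark 5.4.** Two limitations of these results cannot be removed.

*The rate.* Let $M$ be flat and $u$ constant. Then we may take $\hat g$ to be the flat product metric. Up to a relative error $O(\epsilon^\infty)$, $G$ is a multiple of $r^{1-N}$, and on $\{b=s\}$ we have $\psi=a_N\lambda^{-n/(N-1)}$ with $a_N\to1$. It follows that
$$(\lambda\partial_\lambda)^2\mathcal W_N=\frac{n^2}{2N}(1+o(1)),\qquad\text{whereas}\qquad \mathcal W=\text{const}-\frac n2\log\lambda .$$
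Taking second differences in $\log\lambda$ shows that $\mathcal W_N-\mathcal W$ is not $o(1/N)$, even in $C^0_{\mathrm{loc}}$.

*Completeness.* If $M$ is hyperbolic, its fundamental group has exponential growth. By Milnor's theorem [M], $\mathbb R^{N+1}\times M$ then carries no complete metric with $\operatorname{Ric}\ge0$, for any $N$.
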